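# A short proof of the density of μ-ordinary primes for abelian varieties of simple signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over a number field $L$ whose geometric endomorphism algebra is a CM field $F$ acting with simple signature. Cantoral Farfán, Li, Mantovan, Pries and Tang proved Serre's conjecture on ordinary primes for $A$. They also proved that the μ-ordinary primes of $L$ have density 1 when $F/\mathbb Q$ is abelian. We give a short proof of both results, using one Frobenius trace and one highest weight. It needs neither the Mumford–Tate conjecture nor any description of the components of the monodromy group, and it applies to every CM field $F$.

## 1. Introduction

### 1.1 Notation

Let $A$ be an abelian variety over a number field $L\subset\overline{\mathbb Q}\subset\mathbb C$. Put $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}/L)$ and $\mathcal O=\operatorname{End}(A_{\overline{\mathbb Q}})$. We assume that $F=\mathcal O\otimes\mathbb Q$ is a CM field. The group $\Gamma$ acts on $\mathcal O$ by ring automorphisms $x\mapsto{}^\gamma x$. Write
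$$[F:\mathbb Q]=2d,\qquad \dim A=nd,\qquad \Sigma=\operatorname{Hom}(F,\overline{\mathbb Q}).$$
Density always means natural density.

For $\sigma\in\Sigma$, let $f(\sigma)$ be the dimension of the $\sigma$-eigenspace of $F$ on $\operatorname{Lie}A_{\overline{\mathbb Q}}$. Then $f(\sigma)+f(\bar\sigma)=n$. We assume that the signature $f$ is **simple**: for some $\sigma_1\in\Sigma$,
$$f(\sigma_1)=1,\qquad f(\sigma)\in\{0,n\}\quad\text{for all }\sigma\ne\sigma_1,\bar\sigma_1 .$$

The **reflex field** $E\subset\overline{\mathbb Q}$ is generated by the traces $\operatorname{tr}(x\mid\operatorname{Lie}A_{\overline{\mathbb Q}})=\sum_\sigma f(\sigma)\sigma(x)$ for $x\in F$. By linear independence of the embeddings, an automorphism $\gamma$ of $\overline{\mathbb Q}$ fixes $E$ pointwise if and only if $f(\gamma\sigma)=f(\sigma)$ for all $\sigma$.

Let $\mathfrak p\mid p$ be a prime of $L$ of good reduction, with $p$ unramified in $F$. Choose an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$ inducing $\mathfrak p$, and a Frobenius lift $\phi\in\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. Everything below holds for any such choices. The element $\phi$ permutes $\Sigma$ by composition. For $1\le j\le n$ put
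$$h_j(\sigma)=\begin{cases}1&\text{if }f(\sigma)>n-j,\\0&\text{otherwise,}\end{cases}\qquad \mu_j(\sigma)=\text{the average of $h_j$ over the $\phi$-orbit of }\sigma .$$
The **μ-ordinary polygon** has the $2nd$ slopes $\mu_j(\sigma)$. This is Moonen's formula [Mo, §1.2.5] for the lowest polygon permitted by the $F$-action, and it is the formula used in [CLMPT, Proposition 3.6]. The prime $\mathfrak p$ is **μ-ordinary** if the reduction of $A$ has this Newton polygon. It is **ordinary** if all slopes of the reduction are $0$ or $1$.

### 1.2 Previous results

Serre's conjecture predicts that the ordinary primes of an abelian variety have density 1 after a finite extension of the base field. It is due to Serre for elliptic curves, and to Katz and Ogus [O] for abelian surfaces. Sawin [Sa] found the exact density for surfaces over the given field. Fité [Fi] proved positive density in further cases, including threefolds with multiplication by an imaginary quadratic field.

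In our setting the best known results are those of Cantoral Farfán, Li, Mantovan, Pries and Tang [CLMPT, Theorems 4.18 and 4.19].

1. The ordinary primes have density 1 over some finite extension of $L$. If $F/\mathbb Q$ is Galois, one may take $LF$. If moreover $n\ge2$, their density over $L$ is $1/[LF:L]$.
2. If $F/\mathbb Q$ is abelian, the μ-ordinary primes of $L$ have density 1.

According to [CLMPT, Remark 4.20], an unpublished theorem of Sawin on K3 surfaces implies these results when an auxiliary CM abelian variety is defined over $L$. I have not seen that manuscript. The authors of [CLMPT] describe its method as very similar to theirs.

Can and Lin [CL] have since adapted the method of [CLMPT] to K3 surfaces with abelian endomorphism field. Huang [H] gives a simpler description of the component group of the monodromy group for K3 surfaces. Both papers use the Mumford–Tate conjecture, which is known in their setting.

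### 1.3 What is new

**Theorem.** *Let $A/L$ be an abelian variety over a number field whose geometric endomorphism algebra is a CM field $F$ acting with simple signature.*

*(a) The μ-ordinary primes of $L$ have density $1$.*

*(b) The ordinary primes of $L$ have density $1/[EL:L]$. In particular, they have density $1$ over every finite extension of $L$ containing $E$.*

*(c) If $F/\mathbb Q$ is Galois, then $E\subseteq F$, with equality when $n\ge 2$.*

Part (a) is statement 2 without the hypothesis that $F$ is abelian. Parts (b) and (c) contain statement 1, and give the exact density for all $F$ and $n$.

The main contribution is the proof. Like [CLMPT], we follow the strategy of Serre, Katz, Ogus and Sawin. One finds a normalized Frobenius trace that takes finitely many values at the exceptional primes, shows that it is nonconstant on every component of the monodromy group, and applies Chebotarev's theorem. Two observations remove most of the work.

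* **One representation serves for all primes.** It is the summand $\bigotimes_\sigma H^1(A)_\sigma$ of $H^{2d}(A)$, and it is cut out by a projector with rational coefficients. In [CLMPT] the representation depends on how $p$ splits in $F$. Its construction uses the fields of definition of the endomorphisms, and the comparison of its traces uses a theorem of Kisin on Shimura varieties.
* **Nonconstancy follows from irreducibility alone.** Each $H^1(A)_\sigma$ is irreducible by Faltings' theorem, and the top weight of their tensor product cannot cancel on any component (Lemma 2). This replaces the determination of the derived Mumford–Tate group by the Serre–Pink classification, Vasiu's theorem on the Mumford–Tate conjecture, the description of components through Weyl groups, and a case-by-case trace computation.

The tensor product is a form of tensor induction, and was suggested by the norms of Frobenius traces used in [CLMPT]. Lemma 2 is elementary representation theory: it extracts the leading term of a twisted character, as in Jantzen's twisted character formula. Inequality (4) below is Mazur's inequality with endomorphisms [RR]. We prove both directly.

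### 1.4 Results we quote

Fix a prime $\ell$. Besides the basic formalism of abelian varieties, their first cohomology, and highest weights, we use three classical theorems.

**(I) Characteristic polynomials** ([Mu, §§19, 21], [D, Chapter V]; see also [KM]). Let $Y$ be an abelian variety over a finite field $k$ of characteristic different from $\ell$. An endomorphism of $Y$ has the same characteristic polynomial on $H^1_{\text{ét}}(Y_{\bar k},\mathbb Q_\ell)$ and on $H^1_{\rm cris}(Y/W(k))$, and this polynomial has integer coefficients. For the Frobenius endomorphism, its complex roots have absolute value $|k|^{1/2}$ and product $|k|^{\dim Y}$.

**(II) Faltings' theorem** [Fa, Sätze 3, 4]. For an abelian variety $Y$ over a number field $M$, the Galois representation $H^1_{\text{ét}}(Y_{\overline{\mathbb Q}},\mathbb Q_\ell)$ is semisimple. Its commutant is spanned by the endomorphisms of $Y$ defined over $M$.

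**(III) The $\ell$-adic Chebotarev theorem** ([Se, §§5.2, 6.2], [R, Theorem 3]). Let $G$ be the Zariski closure of the image of a continuous representation $\Gamma\to\mathrm{GL}_r(\mathbb Q_\ell)$ that is unramified outside a finite set. Let $Z\subset G$ be a closed subvariety that is stable under conjugation and contains no connected component of $G$. Then the primes whose Frobenius lies in $Z$ have density $0$.

## 2. Two algebraic lemmas

Let $K\supseteq\overline{\mathbb Q}$ be a field, and let $H=\bigoplus_\sigma H_\sigma$ be a finite-dimensional $K$-vector space with an action of $F$, decomposed into eigenspaces. After ordering $\Sigma$, we have
$$\textstyle\bigwedge^{2d}H=\bigoplus_{\mathbf r}\ \bigotimes_{\sigma}\bigwedge^{r_\sigma}H_\sigma, \tag{1}$$
where $\mathbf r=(r_\sigma)$ runs over the families of nonnegative integers with sum $2d$. Let
$$N(H)=\textstyle\bigotimes_\sigma H_\sigma$$
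be the summand indexed by $\mathbf 1=(1,\dots,1)$. An automorphism $u$ of $H$ acts on $\bigwedge^{2d}H$ through $\bigwedge^{2d}u$. If $u$ permutes the $H_\sigma$, then it preserves $N(H)$.

**Lemma 1.** *There are $y\in\mathcal O$ and finitely many $c_i\in\mathbb Q$, independent of $K$ and $H$, such that $\sum_i c_i\bigwedge^{2d}(y^i)$ is the projection onto $N(H)$ in (1). Hence, for every automorphism $u$ of $H$ that permutes the $H_\sigma$,*
$$\operatorname{tr}(u\mid N(H))=\sum_i c_i\operatorname{tr}\big(uy^i\mid\textstyle\bigwedge^{2d}H\big). \tag{2}$$

*Proof.* An element $y\in\mathcal O$ acts on the summand indexed by $\mathbf r$ as the scalar $y^{\mathbf r}=\prod_\sigma\sigma(y)^{r_\sigma}$. The image of $\mathcal O$ in $\overline{\mathbb Q}^{\Sigma}$ is the $\mathbb Z$-span of a basis, so it is Zariski dense. We may therefore choose $y$ with $y^{\mathbf r}\neq y^{\mathbf 1}$ for all $\mathbf r\ne\mathbf 1$. Put
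$$\sum_i c_iX^i=\prod_{\mathbf r\neq\mathbf 1}\frac{X-y^{\mathbf r}}{y^{\mathbf 1}-y^{\mathbf r}} .$$
The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes the factors, so $c_i\in\mathbb Q$. The polynomial takes the value $1$ at $y^{\mathbf 1}$ and vanishes at every other $y^{\mathbf r}$. ∎

**Lemma 2.** *Let $G$ be a linear algebraic group over an algebraically closed field of characteristic $0$, with reductive identity component $G^\circ$. Let $U$ be a representation of $G$ whose restriction to $G^\circ$ is a tensor product of irreducible representations $U_i$, not all of dimension $1$. Then the character of $U$ is nonconstant on every connected component of $G$.*

*Proof.* Fix a maximal torus and a Borel subgroup $T\subset B\subset G^\circ$. Let $\omega_i$ be the highest weight of $U_i$, and put $\omega=\sum_i\omega_i$. The weight space $U_\omega$ is a line, and every other weight of $U$ is $\omega$ minus a nonempty sum of positive roots.

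Each $\omega_i$ pairs nonnegatively with all simple coroots. If $\dim U_i>1$, it pairs positively with at least one. Hence $\omega\neq0$.

All pairs $(B,T)$ are conjugate under $G^\circ$, so a given component of $G$ contains an element $g$ normalizing both $B$ and $T$. This element permutes the weights of $U$ and permutes the positive roots. It therefore fixes the greatest weight $\omega$, and acts on the line $U_\omega$ by a nonzero scalar. For $t\in T$,
$$\operatorname{tr}(gt\mid U)=\sum_{\nu\,:\ gU_\nu=U_\nu}\operatorname{tr}(g\mid U_\nu)\,\nu(t).$$
The nontrivial character $\omega$ occurs here with nonzero coefficient. By linear independence of characters, the trace is nonconstant on $gT$. ∎

## 3. Frobenius at one prime

Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$ and put
$$V=H^1_{\text{ét}}(A_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)=\textstyle\bigoplus_\sigma V_\sigma .$$
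Each $V_\sigma$ has dimension $n$, because $H^1(A(\mathbb C),\mathbb Q)$ is an $F$-vector space of dimension $n$. The action of $\Gamma$ normalizes $F$, so it permutes the $V_\sigma$ and preserves $N(V)$. Fix a polarization of $A$ over $L$. Its Rosati involution is complex conjugation on $F$ [Mu, §21].

Call a prime $\mathfrak p\mid p$ of $L$ **admissible** if $L_{\mathfrak p}=\mathbb Q_p$, $A$ has good reduction at $\mathfrak p$, and $p\nmid\ell\cdot\operatorname{disc}\mathcal O$. Admissible primes have density 1. In this section we fix one, together with $\phi$ as in §1.1. Since $L_{\mathfrak p}=\mathbb Q_p$, we have $\phi\in\Gamma$.

Let $A_0/\mathbb F_p$ be the reduction and $\pi$ its Frobenius endomorphism. Specialization identifies $V$ with the $\ell$-adic $H^1$ of $A_{0,\overline{\mathbb F}_p}$, and the geometric Frobenius $\mathrm{Fr}_{\mathfrak p}=\phi^{-1}$ acts as $\pi$. It also embeds $\mathcal O$ in $\operatorname{End}(A_{0,\overline{\mathbb F}_p})$, where
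$$\pi\circ x={}^{\phi}x\circ\pi\qquad(x\in\mathcal O). \tag{3}$$

Choose $m\ge1$ such that $\phi^m$ acts trivially on $\mathcal O$ and on $\Sigma$. Put
$$k=\mathbb F_{p^m},\qquad W=W(k)\subset\overline{\mathbb Q}_p,\qquad D=H^1_{\rm cris}(A_{0,k}/W).$$
Since $p\nmid\operatorname{disc}\mathcal O$, we have $\mathcal O\otimes W=W^\Sigma$. Hence $D=\bigoplus_\sigma D_\sigma$. By (I), applied to an element of $\mathcal O$ that generates $F$, each $D_\sigma$ is free of rank $n$.

Two Frobenius operators act on $D$. The endomorphism $\pi$ acts linearly, and by (3) it permutes the spaces $D_\sigma[1/p]$. The crystalline Frobenius $\Phi$ acts semilinearly and commutes with $\mathcal O$, so it maps $D_\sigma$ into $D_{\phi\sigma}$. They satisfy $\Phi^m=\pi^m$, and this linear map preserves each $D_\sigma$.

Normalize the valuation by $v(p)=1$, and write the valuations of the eigenvalues of $\pi^m$ on $D_\sigma$ as
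$$m\lambda_1(\sigma)\le\dots\le m\lambda_n(\sigma).$$
The numbers $\lambda_j(\sigma)$ are the Newton slopes of $A_0$.

**Lemma 3.** *If $\mathfrak p$ is not μ-ordinary, then $n\geq2$ and $\sum_\sigma\lambda_1(\sigma)>d-1$.*

*Proof.* We first show that, for all $\sigma$ and $j$,
$$\lambda_1(\sigma)+\dots+\lambda_j(\sigma)\ \ge\ \mu_1(\sigma)+\dots+\mu_j(\sigma). \tag{4}$$
On $D/pD=H^1_{\rm dR}(A_{0,k})$, the map $\Phi$ kills the subspace $H^0(A_{0,k},\Omega^1)$. For $\tau\in\Sigma$, the $\tau$-part of this subspace has dimension $f(\tau)$. Indeed, the invariant differentials of the abelian scheme over $\overline{\mathbb Z}_p$ split into free eigenmodules under $\mathcal O\otimes W=W^\Sigma$, and their ranks can be computed in characteristic $0$.

Thus $D_\tau$ has a basis in which $f(\tau)$ of the vectors are sent into $pD$ by $\Phi$. Any $j$ basis vectors include at least
$$\max(0,\,f(\tau)-n+j)=h_1(\tau)+\dots+h_j(\tau)$$
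of these. So $\bigwedge^j\Phi$ is divisible by $p^{h_1(\tau)+\dots+h_j(\tau)}$ on $\bigwedge^jD_\tau$. Composing $m$ such maps along the orbit of $\sigma$ shows that $\bigwedge^j\pi^m$ is divisible by $p^{m(\mu_1(\sigma)+\dots+\mu_j(\sigma))}$ on $\bigwedge^jD_\sigma$. This proves (4).

The sum of all the $\lambda_j(\sigma)$ is $\dim A$. The sum of all the $\mu_j(\sigma)$ is $\sum_\sigma f(\sigma)$, which is also $\dim A$. Hence $\mathfrak p$ is μ-ordinary as soon as
$$\lambda_j(\sigma)\ge\mu_j(\sigma)\quad\text{for all }j,\sigma. \tag{5}$$
For $n=1$, this is (4).

Now let $n\ge2$ and suppose that $\sum_\sigma\lambda_1(\sigma)\le d-1$. We prove (5). Since the signature is simple,
$$\sum_\sigma\mu_1(\sigma)=\#\{\sigma: f(\sigma)=n\}=d-1 .$$
So (4) with $j=1$ forces $\lambda_1(\sigma)=\mu_1(\sigma)$ for every $\sigma$.

The polarization puts $D_\sigma[1/p]$ and $D_{\bar\sigma}[1/p]$ in duality, and $\pi^m$ multiplies the pairing by $p^m$. Also $h_n(\tau)=1-h_1(\bar\tau)$ for all $\tau$, and $\tau\mapsto\bar\tau$ commutes with $\phi$ because $F$ is CM. Therefore
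$$\lambda_n(\sigma)=1-\lambda_1(\bar\sigma)=1-\mu_1(\bar\sigma)=\mu_n(\sigma).$$

Finally, let $2\le j\le n-1$. Since $f$ takes values in $\{0,1,n-1,n\}$, we have $h_j=h_2$. Inequality (4) for the first two slopes, together with $\lambda_1(\sigma)=\mu_1(\sigma)$, gives
$$\lambda_j(\sigma)\ge\lambda_2(\sigma)\ge\mu_2(\sigma)=\mu_j(\sigma).$$
This proves (5). ∎

**Lemma 4.** *The trace $a_{\mathfrak p}=\operatorname{tr}(\mathrm{Fr}_{\mathfrak p}\mid N(V))$ is an integer with $|a_{\mathfrak p}|\le n^{2d}p^d$. If $\mathfrak p$ is not μ-ordinary, then $p^d$ divides $a_{\mathfrak p}$.*

*Proof.* Put $D'=D\otimes_W\overline{\mathbb Q}_p$. Apply (2) with $u=\pi$ to both $H=V$ and $H=D'$. Each trace on the right of (2) is a coefficient of the characteristic polynomial of an endomorphism of $A_{0,k}$. By (I), it is the same integer for $V$ and for $D'$. Hence
$$a_{\mathfrak p}=\operatorname{tr}(\pi\mid N(D'))\in\mathbb Q .$$
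Each of the $n^{2d}$ eigenvalues of $\pi$ on $N(V)\subset\bigwedge^{2d}V$ is a product of $2d$ eigenvalues of $\pi$ on $V$. By (I), it is an algebraic integer of complex absolute value $p^d$. This proves the first assertion.

Suppose that $\mathfrak p$ is not μ-ordinary. By Lemma 3, every eigenvalue of $\pi^m$ on $N(D')=\bigotimes_\sigma D'_\sigma$ has valuation at least $m\sum_\sigma\lambda_1(\sigma)>m(d-1)$. So every eigenvalue of $\pi$ on $N(D')$ has valuation greater than $d-1$, and $v(a_{\mathfrak p})>d-1$. Since $a_{\mathfrak p}$ is an integer, $p^d$ divides it. ∎

## 4. Proof of the Theorem

**(a)** If $n=1$, every admissible prime is μ-ordinary by Lemma 3. Assume $n\ge2$.

Let $G\subset \mathrm{GL}(V)$ be the Zariski closure of the image of $\Gamma$. It permutes the $V_\sigma$, so it acts on $N(V)$. It preserves the polarization form up to a character $\chi$, and $\chi(\mathrm{Fr}_{\mathfrak p})=p$ for admissible $\mathfrak p$.

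Apply (II) over a finite extension of $L$ over which all endomorphisms are defined and whose Galois group maps into $G^\circ$. That Galois group has Zariski dense image in $G^\circ$. So $V$ is a faithful semisimple representation of $G^\circ$ with commutant $F\otimes\overline{\mathbb Q}_\ell=\overline{\mathbb Q}_\ell^{\,\Sigma}$. Thus $G^\circ$ is reductive, and each $V_\sigma$ is an irreducible representation of $G^\circ$ of dimension $n\ge2$.

Lemma 2 now applies to $U=N(V)\otimes\chi^{-d}$. Its character
$$\theta(g)=\chi(g)^{-d}\operatorname{tr}(g\mid N(V))$$
is nonconstant on every component of $G$, and so takes infinitely many values on each. Therefore
$$Z=\{g\in G:\ \theta(g)\in\mathbb Z\cap[-n^{2d},n^{2d}]\}$$
is a closed, conjugation-stable subvariety containing no component of $G$. It is defined over $\mathbb Q_\ell$ by (2).

By Lemma 4, $\mathrm{Fr}_{\mathfrak p}\in Z$ for every admissible $\mathfrak p$ that is not μ-ordinary. By (III), these primes have density $0$.

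**(b)** For $\gamma\in\Gamma$ and $x\in F$ we have
$$\gamma\big(\operatorname{tr}(x\mid\operatorname{Lie}A_{\overline{\mathbb Q}})\big)=\operatorname{tr}({}^\gamma x\mid\operatorname{Lie}A_{\overline{\mathbb Q}}).$$
So $\Gamma$ preserves $E$, and $EL/L$ is Galois.

By (a), it suffices to consider admissible μ-ordinary primes. Such a prime $\mathfrak p$ is ordinary if and only if all the averages $\mu_j(\sigma)$ lie in $\{0,1\}$. This says that every $h_j$ is constant on $\phi$-orbits, or equivalently that $f$ is. That holds exactly when $\phi$ fixes $E$ pointwise, which means that $\mathfrak p$ splits completely in $EL$. These primes have density $1/[EL:L]$.

The second assertion follows because a finite extension of $L$ changes none of $F$, $f$ and $E$.

**(c)** Suppose that $F/\mathbb Q$ is Galois. All $\sigma\in\Sigma$ have the same image, which we also call $F$, and it contains $E$ by definition.

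Let $n\ge2$, and suppose that some $\gamma\ne1$ in $\operatorname{Gal}(F/\mathbb Q)$ fixes $E$ pointwise. Then $f(\gamma\sigma_1)=1$ and $\gamma\sigma_1\neq\sigma_1$. So $\gamma\sigma_1=\bar\sigma_1$, $n=2$, and $\gamma$ is complex conjugation. It follows that $f(\sigma)=f(\bar\sigma)=1$ for every $\sigma$, which forces $d=1$.

This remaining case, a surface with imaginary quadratic $F$ and signature $(1,1)$, is classically known not to occur. Here is the argument. Let $H=H^1(A(\mathbb C),\mathbb C)$. The plane $\bigwedge^2H_{\sigma_1}\oplus\bigwedge^2H_{\bar\sigma_1}$ has Hodge type $(1,1)$. It is defined over $\mathbb Q$, being the kernel of the projector in Lemma 1. By the Lefschetz $(1,1)$ theorem, the Néron–Severi group of $A_{\mathbb C}$ has rank at least $2$. But $\mathrm{NS}(A_{\mathbb C})\otimes\mathbb Q$ is isomorphic to the Rosati-fixed part of $F$ [Mu, §21], which is $\mathbb Q$. This contradiction shows that $E=F$. ∎
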